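\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\K{\mathbb{K}}
\def\cO{\mathcal{O}}
\def\cV{\mathcal{V}}
\def\fm{\mathfrak{m}}
\def\lk{\mathrm{lk}}

\title{Hilbert's tenth problem and slice satellite knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We show that no algorithm decides whether a string link satellite operator has a slice knot in its image, in either the smooth or the topological category. More precisely, the linking numbers of the companions that an operator sends to smoothly slice knots can form any recursively enumerable set of integers, and no other set. The concordance invariants $\tau$ and $\varepsilon$ vanish identically on the images of the operators that we construct.
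\end{abstract}

\maketitle

\section{Introduction}

A basic question about a satellite operator $P$ is whether the equation $P(K)=0$ can be solved in the knot concordance group. Formulas for concordance invariants of satellites sometimes answer it. For instance, Hom's computation of $\varepsilon$ for cables \cite{Hom} shows that $\varepsilon(K_{p,q})\neq 0$ for every knot $K$ when $p>1$ and $|q|>1$. So the image of $(p,q)$-cabling contains a slice knot exactly when $|q|=1$. In this paper we study the same question for satellite operators whose companions are string links, and show that it is as hard as solving polynomial equations in the integers.

Informally, a \emph{string link satellite operator} on $m$ strands is a knot diagram with finitely many boxes, which we call \emph{slots}. Through each slot run $m$ bundles of parallel arcs, and a bundle may be empty. Given an $m$-string link $S$, we form the knot $P(S)$ by tying the bundles in every slot into $S$ or its mirror image, according to the orientation of the slot. One slot and $m=1$ gives the usual satellite construction. Several slots and $m=1$ gives the doubling operators of \cite{CHL}, and one slot with arbitrary $m$ gives the infection by a string link of \cite{CFT}. The precise definition is in Section \ref{subsec:satellites}.

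For an operator $P$ on at least two strands, let
$$A(P)=\{\,\lk(S_1,S_2) \mid P(S) \text{ is smoothly slice}\,\}\subset \Z,$$
where $S_1$ and $S_2$ are the first two strands of $S$. We determine which sets arise in this way.

\begin{Theorem}\label{thm:main}
A set $A\subset\Z$ equals $A(P)$ for some string link satellite operator $P$ if and only if it is recursively enumerable. Given such a set, $P$ can be chosen with the following properties:
\begin{enumerate}
\item If $n\in A$, there is a pure braid $S$ with $\lk(S_1,S_2)=n$ such that $P(S)$ is ribbon.
\item If $S$ is any string link such that $P(S)$ is topologically slice, then $\lk(S_1,S_2)\in A$.
\item $\tau(P(S))=\varepsilon(P(S))=0$ for every string link $S$.
\end{enumerate}
\end{Theorem}

\noindent For example, there is an operator for which $A(P)$ is the set of prime numbers. Fixing the linking number inside the operator leads to the following.

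\begin{Theorem}\label{thm:undecidable}
There is no algorithm that decides whether the image of a string link satellite operator contains a smoothly slice knot. The same holds for topologically slice knots and for ribbon knots. This remains true for operators with a certain fixed number of strands and of slots, under the promise that the image either contains a ribbon knot or contains no topologically slice knot.
\end{Theorem}

\noindent In particular, no effective collection of obstructions can do for all operators what $\varepsilon$ does for cables.

\begin{Corollary}\label{cor:certificate}
The operators with no smoothly slice knot in their image do not form a recursively enumerable set. Moreover, among the remaining operators, no computable function of $P$ bounds the least crossing number of a companion $S$ with $P(S)$ smoothly slice.
\end{Corollary}

The topological ingredient is an operator which turns an identity between string links into the sliceness of a knot. Let $\gamma(T)$ denote the Gassner matrix of a string link $T$; we recall it in Section \ref{sec:gassner}.

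\begin{Theorem}\label{thm:detector}
For each $N\geq 1$ there is an operator $D_N$ on $N$ strands, with two slots, such that:
\begin{enumerate}
\item If $T$ is the trivial string link, then $D_N(T)$ is ribbon.
\item If $D_N(T)$ is topologically slice, then $\gamma(T)$ is the identity matrix.
\item $\tau(D_N(T))=\varepsilon(D_N(T))=0$ for every $T$.
\end{enumerate}
\end{Theorem}

\noindent The difficulty in (2) is that $T$ is arbitrary. Its own signatures are unbounded, and could cancel any obstruction built into the operator. We therefore insert $T$ directly beneath its mirror image, so that its signatures drop out, and read off $\gamma(T)$ from curves that pass between the two slots.

The behavior of concordance invariants under satellite operations has been studied extensively. After Hom's formulas for cables, Levine \cite{Levine} computed $\tau$ and $\varepsilon$ for the Mazur pattern and obtained a pattern of winding number one with no slice satellite. Further formulas appear in \cite{HW, CH, Eldridge}. Infection by string links was used in \cite{CFT} to construct slice links, and by Burke \cite{Burke} to find new structure in the concordance group. On the algorithmic side, de Mesmay, Rieck, Sedgwick and Tancer \cite{dMRST} proved that computing the $4$-ball Euler characteristic of a link is NP-hard.

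Our proof combines ideas from two sources. Multiplication can be encoded by commuting words together with a count of their letters. This goes back to work of B\"uchi and Senger \cite{BS} on word equations; see \cite{CiG} for groups. In our setting, letters are counted by leaving bundles empty. The use of companions with large signature to force curves deep into the derived series of a slice disk group, and the use of ranks of higher-order Alexander modules, come from \cite{COT, CT, CHL}.

We do not settle whether sliceness of a single knot is decidable. Nor do we settle the question above for classical patterns. Our construction needs both string link companions and more than one slot.

\vspace{.4cm}
\noindent\textbf{Organization.} Section \ref{sec:background} collects the definitions and the known obstructions that we use. In Section \ref{sec:gassner} we compute $\gamma(T)$ to first order. The main argument is in Section \ref{sec:detector}, where we construct $D_N$ and prove Theorem \ref{thm:detector}. In Section \ref{sec:equations} we translate Diophantine equations into string links. Section \ref{sec:proofs} contains the proofs of Theorems \ref{thm:main} and \ref{thm:undecidable} and Corollary \ref{cor:certificate}.

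\section{An overview of string link satellites and higher-order signatures}
\label{sec:background}

\subsection{Algebraic preliminaries}

Let $H$ be a torsion-free abelian group. Write $\K$ for the field of fractions of $\Q[H]$, and $\cO\subset\K$ for the localization of $\Q[H]$ at its augmentation ideal. A homomorphism $\pi_1(Z)\to H$, written $g\mapsto\bar g$, makes $\K$ and $\cO$ into local coefficient systems on a connected space $Z$.

\begin{lemma}\label{lem:rank}
Let $(Z,Z_0)$ be a finite CW pair. If $H_i(Z,Z_0;\Q)=0$ for some $i$, then $H_i(Z,Z_0;\K)=0$. If $H_*(Z,Z_0;\Q)=0$, then $H_*(Z,Z_0;\cO)=0$.
\end{lemma}

\begin{proof}
The rational boundary matrices are the images, under the augmentation, of the boundary matrices over $\Q[H]$. A minor with nonzero augmentation is nonzero, so ranks over $\K$ are at least as large as ranks over $\Q$. This gives the first statement. For the second, a bounded complex of finitely generated free modules over a local ring is acyclic if its reduction to the residue field is acyclic.
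\end{proof}

For a basepoint $*\in Z$, the class of a loop defines a map
$$\partial\colon \pi_1(Z)\to H_1(Z,*;\K),\qquad \partial(gh)=\partial g+\bar g\,\partial h,$$
and similarly over $\cO$. Its values span the target. It is the universal crossed homomorphism: every crossed homomorphism from $\pi_1(Z)$ to a $\K$-vector space is the composition of $\partial$ with a linear map. The exact sequence of the triple $(Z,Z_0,*)$ and Lemma \ref{lem:rank} now give the following.

\begin{lemma}\label{lem:span}
Let $Z_0\subset Z$ be connected finite complexes containing $*$, with $H_1(Z_0;\Q)\to H_1(Z;\Q)$ onto. If $c$ is a crossed homomorphism from $\pi_1(Z)$ to a $\K$-vector space, then every value of $c$ lies in the span of $c(\pi_1(Z_0))$.
\end{lemma}

\subsection{String link satellites}\label{subsec:satellites}

Let $B$ be a disk containing a row of $m$ disjoint smaller disks, the \emph{holes}, and let $B_m$ be the complement of their interiors. An \emph{$m$-string link} $S\subset B\times[0,1]$ consists of $m$ disjoint arcs, the $i$th of which joins the centers of the $i$th holes at heights $0$ and $1$. We give every strand the zero framing. This identifies the boundary of the exterior $E_S$ with $\partial(B_m\times[0,1])$. Each of the two copies of $B_m$, at the bottom and at the top, includes into $E_S$ as a homology equivalence.

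We write $SS'$ for $S'$ stacked on top of $S$, and $S^{-1}$ for the reflection of $S$ in the middle level. The string link $SS^{-1}$ is smoothly concordant to the trivial one \cite{LeDimet1}. We may also delete strands, and place string links side by side.

\begin{definition}
A \emph{slot} on $m$ strands for a knot $R\subset S^3$ is an embedding of $B\times[0,1]$ in $S^3$, of either orientation, which meets $R$ in finitely many vertical segments lying inside the holes. To \emph{insert} $S$ is to replace the image of $B_m\times[0,1]$ by $E_S$. A \emph{string link satellite operator} $P$ is a knot with finitely many disjoint slots on $m$ strands, and $P(S)$ is the knot obtained by inserting $S$ in all of them.
\end{definition}

\noindent Each slot is replaced by another ball, so $P(S)$ is a knot in $S^3$.

A \emph{term} in $S$ is an expression built from $S$ and fixed pure braids by deleting strands, reflecting, stacking and placing side by side.

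\begin{lemma}\label{lem:compose}
If $T(S)$ is a term with $N$ strands and $Q$ is an operator on $N$ strands, then $S\mapsto Q(T(S))$ is a string link satellite operator.
\end{lemma}

\begin{proof}
We argue by induction on the term. Stacking and placing side by side correspond to dividing a slot into two smaller slots. Reflection corresponds to composing the embedding with $(z,s)\mapsto(z,1-s)$. Deleting a strand corresponds to adding a hole that misses the knot. A fixed braid is inserted once and for all, which changes the underlying knot of the operator.
\end{proof}

We will also use the equivalent description of a satellite as an \emph{infection}. Let $\eta$ be an unknot disjoint from $R$. Replace a tubular neighborhood of $\eta$ by the exterior $E_J$ of a knot $J$, so that the meridian of $J$ is glued to the zero-framed longitude of $\eta$, and the longitude of $J$ to the meridian of $\eta$. This ties $J$ into the arcs of $R$ passing through a disk bounded by $\eta$. We may infect along all components of an unlink at once.

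\subsection{Obstructions to sliceness}\label{subsec:obstructions}

A group is \emph{PTFA} if it has a finite normal series with torsion-free abelian quotients. For a closed oriented $3$-manifold $M$ and a homomorphism $\phi\colon\pi_1(M)\to\Gamma$, let $\rho(M,\phi)$ be the von Neumann $\rho$-invariant. For a knot $J$, let $\rho_0(J)$ be the average of its Levine--Tristram signature function. We use the following facts, in which $\Gamma$ is PTFA.

\begin{enumerate}
\item[(R1)] If $M$ is zero surgery on a topologically slice knot and $\phi$ extends over the exterior of a slice disk, then $\rho(M,\phi)=0$ \cite[Theorem 4.2]{COT}.
\item[(R2)] If $\phi$ extends over a homology cobordism from $M$ to $M'$, and restricts to $\phi'$ on $M'$, then $\rho(M,\phi)=\rho(M',\phi')$. Indeed, the cobordism is acyclic relative to $M$ over the quotient skew field of $\Z\Gamma$ \cite[Proposition 2.10]{COT}, so its ordinary and $L^2$-signatures both vanish.
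\item[(R3)] Suppose that $M$ is obtained from $M'$ by infection by $J$ along $\eta$, and that $\phi(\pi_1(E_J))$ is abelian. Then $\phi$ descends to $\phi'\colon\pi_1(M')\to\Gamma$. The difference $\rho(M,\phi)-\rho(M',\phi')$ is $0$ if $\phi'(\eta)=1$, and is $\rho_0(J)$ otherwise \cite[Lemma 2.3]{CHL}.
\item[(R4)] For each $M$ there is a constant $C(M)$ such that $|\rho(M,\phi)|\leq C(M)$ for all $\Gamma$ and $\phi$ \cite{CG}.
\end{enumerate}

Now let $V$ be the exterior of a locally flat slice disk, let $M=\partial V$, and let $V_\infty$ and $M_\infty$ be their infinite cyclic covers. Set
$$G=\pi_1(V),\qquad G_1=[G,G]=\pi_1(V_\infty),\qquad H=H_1(V_\infty;\Z)/\text{torsion},$$
where we divide by the $\Z$-torsion. Let $\K$ be the field of fractions of $\Q[H]$. To distinguish it from the other maps $\partial$, we denote the universal crossed homomorphism of $V_\infty$ by
$$d\colon G_1\to \cV=H_1(V_\infty,*;\K).$$
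Define
$$G_2=\ker(G_1\to H),\qquad G_3=\{g\in G_2\mid dg=0\}.$$
Then $G_3$ is the kernel of $G_2\to H_1(G_2)\otimes_{\Z[H]}\K$. Hence $G_2$ and $G_3$ are characteristic in $G_1$ and normal in $G$. The groups $G/G_2$ and $G/G_3$ are PTFA, and $g\mapsto (dg,\bar g)$ induces an embedding
\begin{equation}\label{eqn:embed}
G_1/G_3\hookrightarrow \cV\rtimes H.
\end{equation}
We need one more fact.

\begin{enumerate}
\item[(R5)] For $k=\Q$ and for $k=\K$, the image of $H_1(M_\infty;k)\to H_1(V_\infty;k)$ has half the dimension of $H_1(M_\infty;k)$.
\end{enumerate}
This follows from \cite[Theorem 4.4]{COT}. The two groups are the first homology of $M$ and of $V$ over the principal ideal domain $k[t^{\pm1}]$, which is a skew Laurent ring when $k=\K$. That theorem says that the kernel is its own annihilator under a nonsingular linking form.

\section{Definition and properties of $\gamma(T)$}\label{sec:gassner}

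We recall the extension of the Gassner representation to string links \cite{LeDimet2, KLW}. Fix an arc $b\subset\partial B$ running along one side of the row of holes. Choose disjoint properly embedded arcs $c_1,\dots,c_N\subset B_N$ with endpoints on $b$, in the standard way, so that $c_i$ cuts off the $i$th hole. We use the contractible set $b\times[0,1]$ as a basepoint.

For an $N$-string link $T$, the arcs $c_i\times\{0\}$ and $c_i\times\{1\}$ then define meridians
$$a_i,\ a_i'\in\pi_1(E_T).$$
They have the same class $t_i$ in $H_1(E_T)\cong\Z^N$. In this section, $\cO$ is the localization of $\Q[t_1^{\pm1},\dots,t_N^{\pm1}]$ at the augmentation ideal. Its maximal ideal $\fm$ is generated by the elements $u_i=t_i-1$. By Lemma \ref{lem:rank}, each of $\{\partial a_i\}$ and $\{\partial a_i'\}$ is a basis for $H_1(E_T,*;\cO)$.

\begin{definition}
The \emph{Gassner matrix} $\gamma(T)\in GL_N(\cO)$ is defined by
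$$\partial a_i'=\sum_j\gamma(T)_{ij}\,\partial a_j.$$
\end{definition}

\noindent Directly from the definition, $\gamma(TT')=\gamma(T')\gamma(T)$ and $\gamma(T^{-1})=\gamma(T)^{-1}$. The matrix of a side by side union is the block sum of the matrices of its parts.

For $i<j$, let $L_{ij}$ be the $N\times N$ matrix which is
$$\begin{pmatrix} u_j&-u_i\\ -u_j&u_i\end{pmatrix}$$
in rows and columns $i$ and $j$, and is zero elsewhere.

\begin{lemma}\label{lem:firstorder}
With a sign that depends only on orientation conventions,
$$\gamma(T)\equiv \mathrm{Id}\pm\sum_{i<j}\lk(T_i,T_j)\,L_{ij}\pmod{\fm^2}.$$
\end{lemma}

\begin{proof}
Following the $i$th strand gives an element $\ell_i$ with $a_i'=\ell_ia_i\ell_i^{-1}$. Write $\bar\ell_i=\prod_jt_j^{l_{ij}}$, so that $l_{ij}=\pm\lk(T_i,T_j)$ for $j\neq i$. We have
$$\partial a_i'=(1-t_i)\,\partial\ell_i+\bar\ell_i\,\partial a_i.$$
Moreover $\partial\ell_i\equiv\sum_jl_{ij}\partial a_j$ modulo $\fm$, and $\bar\ell_i\equiv1+\sum_jl_{ij}u_j$ modulo $\fm^2$. The terms involving $l_{ii}$ cancel, leaving
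\[\partial a_i'\equiv\partial a_i+\sum_{j\neq i}l_{ij}\,(u_j\,\partial a_i-u_i\,\partial a_j)\pmod{\fm^2}.\qedhere\]
\end{proof}

\begin{proposition}\label{prop:gassner}
The Gassner matrix has the following properties:
\begin{enumerate}
\item If $\gamma(T)=\mathrm{Id}$, then all linking numbers of $T$ vanish.
\item Let $W$ and $X$ be $3$-string links with $\lk(W_1,W_2)=\lk(X_1,X_2)=0$. If $\gamma(XWX^{-1}W^{-1})=\mathrm{Id}$, then
$$\lk(W_1,W_3)\,\lk(X_2,X_3)=\lk(W_2,W_3)\,\lk(X_1,X_3).$$
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of (1)]
Look at the off-diagonal entries in Lemma \ref{lem:firstorder}.
\end{proof}

\begin{proof}[Proof of (2)]
The matrices $\gamma(W)-\mathrm{Id}$ and $\gamma(X)-\mathrm{Id}$ commute, and have entries in $\fm$. Computing their commutator modulo $\fm^3$ by Lemma \ref{lem:firstorder}, we find
$$\big(\lk(W_1,W_3)\lk(X_2,X_3)-\lk(W_2,W_3)\lk(X_1,X_3)\big)\,(L_{13}L_{23}-L_{23}L_{13})\equiv0.$$
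The $(1,2)$ entry of $L_{13}L_{23}-L_{23}L_{13}$ is $u_1u_3$, which is nonzero modulo $\fm^3$.
\end{proof}

\section{Computation of $\gamma(T)$ from a slice disk}\label{sec:detector}

In this section we prove Theorem \ref{thm:detector}. After constructing the operator, we use signatures to show that certain curves lie in $G_3$ for every slice disk. We then count dimensions to see that the meridians of $T$ remain independent.

\subsection{The operator $D_N$}

The knot $9_{46}$ bounds a disk with two bands, with Seifert matrix $\left(\begin{smallmatrix}0&1\\2&0\end{smallmatrix}\right)$. Cutting the second band leaves an unknotted, untwisted annulus. Let $F$ be the boundary connected sum of $N$ copies of this surface, with bands $x_i$ and $y_i$ in the $i$th copy, and let $R_0=\partial F$. We only use two properties:
\begin{itemize}
\item $F$ has genus $N$, and its Seifert matrix is invertible over $\Q$.
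\item Cutting the bands $y_1,\dots,y_N$ turns $R_0$ into the unlink of $N+1$ components.
\end{itemize}
Let $M_0$ be zero surgery on $R_0$.

Choose a cylinder $B\times[-3,3]\subset S^3$ which meets $F$ in $N$ vertical strips, the $i$th of which is a part of $x_i$ and lies inside the $i$th hole. We place two slots in this cylinder. The first is $B\times[-2,-1]$, with its bottom at height $-2$. The second is the reflection of the first in height $0$. Inserting $T$ in both ties the bands $x_i$ into $TT^{-1}$. Call the resulting knot $R_T$, and let $M_T$ be zero surgery on it.

Next we choose $2N$ curves, disjoint from $F$ and from the slots. Let $\beta_i$ be a small circle around the band $y_i$, away from the cylinder. Extend the arc $c_i$ slightly beyond $\partial B$ to an arc $\widehat c_i$, and let
$$\eta_i=\partial\big(\widehat c_i\times[-\tfrac52,-\tfrac12]\big).$$
Thus $\eta_i$ runs below the first slot and returns through the gap between the two slots. Before anything is inserted, these rectangles are disjoint from each other, from $F$, and from small disks bounded by the $\beta_i$. So the $\beta_i$ and $\eta_i$ form an unlink. We call its components the \emph{infection curves}.

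The part of the $i$th rectangle outside the first slot is an annulus from $\eta_i$ to $\partial(c_i\times[-2,-1])$. It is still present after $T$ is inserted. Hence
\begin{equation}\label{eqn:eta}
\text{the zero-framed longitude of $\eta_i$ is conjugate to $(a_i'a_i^{-1})^{\pm1}$,}
\end{equation}
where $a_i$ and $a_i'$ are the meridians in the copy of $E_T$ filling the first slot.

Let $\mathrm{Wh}$ be the positive untwisted Whitehead double of the right-handed trefoil $T_{2,3}$. Its Alexander polynomial is trivial, so $|\rho_0(T_{2,3}\#-\mathrm{Wh})|=4/3$. Let $J$ be a connected sum of enough copies of $T_{2,3}\#-\mathrm{Wh}$ that
\begin{equation}\label{eqn:big}
|\rho_0(J)|>C(M_0).
\end{equation}

\begin{definition}
The operator $D_N$ is the knot obtained from $R_0$ by infecting by $J$ along all $2N$ infection curves, together with the two slots above.
\end{definition}

\noindent The infection curves miss the slots, so $D_N(T)$ is also the result of infecting $R_T$ along them. We continue to write $F$ for the resulting Seifert surface of $D_N(T)$. Its Seifert form is unchanged, because $E_J$ is a homology solid torus and $TT^{-1}$ has zero linking numbers and framings.

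\begin{proof}[Proof of Theorem \ref{thm:detector} (1) and (3)]
If $T$ is trivial, the $\eta_i$ are split from the knot and from the $\beta_i$, so infection along them has no effect. Infection along $\beta_i$ ties $J$ into the band $y_i$. Cutting these $N$ bands still gives the unlink of $N+1$ components, and so $D_N(T)$ is ribbon.

For (3), recall that two knots are \emph{$\nu^+$-equivalent} if their complexes $CFK^\infty$ agree up to acyclic summands. Concordant knots are $\nu^+$-equivalent, and $\nu^+$-equivalent knots have the same $\tau$ and $\varepsilon$ \cite{Homsurvey}. The knots $\mathrm{Wh}$ and $T_{2,3}$ are $\nu^+$-equivalent \cite{HKL}, so $J$ is $\nu^+$-equivalent to the unknot. Satellite operations preserve $\nu^+$-equivalence \cite{KP}. Undoing the infections one at a time, we see that $D_N(T)$ is $\nu^+$-equivalent to $R_T$. Since $TT^{-1}$ is concordant to the trivial string link, $R_T$ is concordant to the ribbon knot $R_0$.
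\end{proof}

For the rest of the section, suppose that $D_N(T)$ is topologically slice. Let $V$ be the exterior of a slice disk. We use the notation $M$, $G_k$, $H$, $\K$, $\cV$ and $d$ of Section \ref{subsec:obstructions}. Inside $M$, an infection curve stands for its zero-framed longitude, that is, for the meridian of the corresponding copy of $E_J$.

\subsection{Computation of the $\rho$-invariants}

We first show that $T$ contributes nothing to the signatures.

\begin{lemma}\label{lem:cancel}
Let $k\in\{2,3\}$, and let $\psi\colon\pi_1(M_T)\to G/G_k$ be any homomorphism. Then $|\rho(M_T,\psi)|\leq C(M_0)$.
\end{lemma}

\begin{proof}
Consider the submanifold
$$U=E_T\cup\big(B_N\times[-1,1]\big)\cup\overline{E}_T\subset M_T,$$
consisting of the two inserted exteriors and the gap between them. Identify $\overline E_T$ with $E_T$ by the reflection. Then $\psi$ restricts to two homomorphisms $\psi_-$ and $\psi_+$ on $\pi_1(E_T)$, which agree on the top copy of $B_N$. Both take values in $G_1/G_k$, since $U$ misses the Seifert surface and so loops in $U$ are null-homologous in $M_T$.

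We claim that $\psi_-=\psi_+$. The top copy of $B_N$ carries $H_1(E_T)$, so the two compositions with $G_1/G_k\to H$ agree. This proves the claim for $k=2$. For $k=3$, it shows that $d\circ\psi_--d\circ\psi_+$ is a crossed homomorphism from $\pi_1(E_T)$ to $\cV$. It vanishes on $\pi_1(B_N)$, and hence vanishes identically by Lemma \ref{lem:span}. The claim now follows from \eqref{eqn:embed}.

Let $\Sigma\subset\partial E_T$ be the closure of the complement of the top copy of $B_N$. It is the bottom copy of $B_N$ with collars attached, and
$$\partial\big(E_T\times[-1,1]\big)=U\cup\big(\Sigma\times[-1,1]\big).$$
Glue $E_T\times[-1,1]$ to $M_T\times[0,1]$ along $U\times\{1\}$, and call the resulting cobordism $\Omega$. Its upper boundary is obtained from $M_T$ by replacing $U$ with $\Sigma\times[-1,1]$. This does not depend on $T$, so it is $M_0$. By excision,
$$H_*(\Omega,M_0)\cong H_*(E_T,\Sigma)=0,$$
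and so $\Omega$ is a homology cobordism. Since $\psi_-=\psi_+$, the homomorphism $\psi$ extends over $\Omega$. The lemma follows from (R2) and (R4).
\end{proof}

\begin{lemma}\label{lem:die}
Every infection curve lies in $G_3$.
\end{lemma}

\begin{proof}
The infection curves miss $F$, so they lie in $G_1$. Let $k\in\{2,3\}$, and suppose that they all lie in $G_{k-1}$. Let $\phi\colon\pi_1(M)\to G/G_k$ be induced by inclusion.

The group of each copy of $E_J$ is normally generated by its meridian. Its image under $\phi$ therefore lies in the abelian group $G_{k-1}/G_k$. Applying (R3) to each infection curve in turn, we see that $\phi$ descends to a homomorphism $\psi$ on $\pi_1(M_T)$. Together with (R1), this gives
$$0=\rho(M,\phi)=\rho(M_T,\psi)+e\cdot\rho_0(J),$$
where $e$ is the number of infection curves not in $G_k$. Lemma \ref{lem:cancel} and \eqref{eqn:big} force $e=0$. Apply this first with $k=2$ and then with $k=3$.
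\end{proof}

\subsection{Independence of the meridians}

Let $Y\subset M$ be the exterior of $F$ in $S^3$. It contains the copy of $E_T$ in the first slot, and we put the basepoint there. Since $Y$ lifts to $V_\infty$, the maps $g\mapsto\bar g$ and $d$ are defined on $\pi_1(Y)$. The group $H_1(Y)$ is free on the meridians of the bands of $F$, namely $a_1,\dots,a_N,\beta_1,\dots,\beta_N$.

\begin{lemma}\label{lem:independent}
The elements $\bar a_1,\dots,\bar a_N\in H$ are linearly independent over $\Z$, and the vectors $da_1,\dots,da_N\in\cV$ are linearly independent over $\K$.
\end{lemma}

\begin{proof}
Let $\widehat F\subset M$ be the capped-off Seifert surface. Because the Seifert matrix is invertible over $\Q$, the manifold obtained by cutting $M$ along $\widehat F$ is rationally acyclic relative to either boundary component. By Lemma \ref{lem:rank}, the same is true over $\K$ for each of its lifts to $M_\infty$. So a lift of $\widehat F$ induces isomorphisms
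\begin{equation}\label{eqn:fiber}
H_*(\widehat F;k)\cong H_*(M_\infty;k),\qquad k=\Q,\ \K.
\end{equation}

Take $k=\Q$. By (R5), the image of $H_1(\widehat F;\Q)$ in $H\otimes\Q$ has dimension $N$. Loops on $F$ can be pushed into $Y$, and $\bar\beta_i$ is trivial by Lemma \ref{lem:die}. This image therefore lies in the span of $\bar a_1,\dots,\bar a_N$, which proves the first assertion.

Now take $k=\K$. We have just seen that the local system on $\widehat F$ is nontrivial. So $H_0(\widehat F;\K)=H_2(\widehat F;\K)=0$, and $H_1(\widehat F;\K)$ has dimension $2N-2$. By \eqref{eqn:fiber} and (R5), its image in $H_1(V_\infty;\K)$ has dimension $N-1$. Join the basepoint to $\widehat F$ by a path in $Y$. For $Z=\widehat F$ and $Z=V_\infty$ we have compatible exact sequences
$$0\to H_1(Z;\K)\to H_1(Z,*;\K)\to\K\to0.$$
Hence $d(\pi_1(F))$ spans a subspace of $\cV$ of dimension $N$. It follows that $d(\pi_1(Y))$ spans a subspace of dimension at least $N$.

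Let $Y'$ be obtained from $Y$ by attaching a $2$-cell along each $\beta_i$. By Lemma \ref{lem:die}, the homomorphism $g\mapsto(dg,\bar g)$ descends to $\pi_1(Y')$. The bottom copy of $B_N$ in $E_T$ carries $H_1(Y';\Q)$, and its fundamental group is generated by the $a_i$. By Lemma \ref{lem:span}, $d(\pi_1(Y))$ lies in the span of $da_1,\dots,da_N$. These $N$ vectors are therefore independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:detector} (2)]
By the first part of Lemma \ref{lem:independent}, the assignment $t_i\mapsto\bar a_i$ embeds the ring $\cO$ of Section \ref{sec:gassner} in $\K$. Mapping the defining relation of $\gamma(T)$ to $\cV$ gives
$$da_i'=\sum_j\gamma(T)_{ij}\,da_j.$$
On the other hand, $a_i'a_i^{-1}\in G_3$ by \eqref{eqn:eta} and Lemma \ref{lem:die}, so $da_i'=da_i$. The second part of Lemma \ref{lem:independent} now shows that $\gamma(T)=\mathrm{Id}$.
\end{proof}

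\section{From Diophantine equations to string links}\label{sec:equations}

Let $\mathcal E$ be a finite system of equations in integer unknowns $n_1,\dots,n_r$, each of one of the forms
\begin{equation}\label{eqn:forms}
n_i=1,\qquad n_i+n_j=n_k,\qquad n_in_j=n_k.
\end{equation}
The indices need not be distinct. We associate a term to $\mathcal E$.

Divide the strands of the companion $S$ into consecutive blocks. There is first a block of two strands for each unknown, and then there are two blocks of three strands for each multiplicative equation. Deleting all strands outside a block gives $2$-string links $Z^1,\dots,Z^r$ and, for each multiplicative equation, a pair of $3$-string links $W$ and $X$. We make no assumption about how the blocks link each other in $S$. Note that $Z^1$ consists of the first two strands of $S$.

Write $W^{ab}$ for the $2$-string link formed by strands $a$ and $b$ of $W$, and likewise for $X$. Let $h$ be the pure braid on two strands with linking number $1$. To the equations we assign the following string links:
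\begin{itemize}
\item To $n_i=1$, we assign $Z^ih^{-1}$.
\item To $n_i+n_j=n_k$, we assign $Z^iZ^j(Z^k)^{-1}$.
\item To $n_in_j=n_k$, with its pair $(W,X)$, we assign the six $2$-string links
\begin{gather*}
W^{12},\qquad W^{13}h^{-1},\qquad W^{23}(Z^i)^{-1},\\
X^{12},\qquad X^{13}(Z^j)^{-1},\qquad X^{23}(Z^k)^{-1},
\end{gather*}
and the $3$-string link $XWX^{-1}W^{-1}$.
\end{itemize}
Let $T_{\mathcal E}(S)$ be the side by side union of all of these. It is a term in $S$.

\begin{proposition}\label{prop:encode}
The term $T_{\mathcal E}$ has the following properties:
\begin{enumerate}
\item If $(n_1,\dots,n_r)$ solves $\mathcal E$, there is a pure braid $S$ with $\lk(Z^i)=n_i$ for all $i$ such that $T_{\mathcal E}(S)$ is the trivial string link.
\item If $S$ is any string link with $\gamma(T_{\mathcal E}(S))=\mathrm{Id}$, then the integers $n_i=\lk(Z^i)$ solve $\mathcal E$.
\end{enumerate}
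\end{proposition}

\begin{proof}[Proof of (1)]
Let $A_{13}$ and $A_{23}$ be the standard generators of the pure braid group on three strands which link the third strand once with the first and with the second, respectively. Set $Z^i=h^{n_i}$. For the equation $n_in_j=n_k$, set
$$W=A_{13}A_{23}^{\,n_i},\qquad X=W^{n_j}.$$
Let $S$ be the side by side union of these braids.

The linking numbers of $W^{12}$, $W^{13}$, $W^{23}$ are $0$, $1$, $n_i$. Those of $X^{12}$, $X^{13}$, $X^{23}$ are $0$, $n_j$, $n_in_j$. So every $2$-string link in the list is a pure braid with linking number zero, and is therefore trivial. Each commutator is trivial because $X$ is a power of $W$.
\end{proof}

\begin{proof}[Proof of (2)]
Every string link in the list has trivial Gassner matrix. By Proposition \ref{prop:gassner} (1), each $2$-string link in the list has linking number zero. This gives the equations of the first two forms. For an equation of the third form, it shows that the linking numbers of $W$ are $0$, $1$, $n_i$ and those of $X$ are $0$, $n_j$, $n_k$, in the order above. Proposition \ref{prop:gassner} (2) then gives $n_k=n_in_j$.
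\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:undecidable} and Corollary \ref{cor:certificate}}\label{sec:proofs}

We use the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Matiyasevich, Davis}: for every recursively enumerable set $A\subset\Z$ there is an integer polynomial $f$ such that
$$A=\{n_1\in\Z\mid f(n_1,n_2,\dots,n_s)=0\text{ for some }n_2,\dots,n_s\in\Z\}.$$
By introducing an unknown for each step in the evaluation of $f$, we may replace this equation by a system $\mathcal E_A$ of the form \eqref{eqn:forms}. Thus $A$ is the set of first coordinates of the integer solutions of $\mathcal E_A$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
A smooth slice disk can be presented by a finite sequence of Reidemeister moves, births, saddles and deaths. Listing all diagrams of string links $S$ and all such sequences for $P(S)$ shows that $A(P)$ is recursively enumerable.

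Conversely, let $A$ be recursively enumerable, let $\mathcal E=\mathcal E_A$, and let $N$ be the number of strands of $T_{\mathcal E}$. By Lemma \ref{lem:compose},
$$P(S)=D_N(T_{\mathcal E}(S))$$
is a string link satellite operator. Property (1) follows from Proposition \ref{prop:encode} (1) and Theorem \ref{thm:detector} (1). Property (2) follows from Theorem \ref{thm:detector} (2) and Proposition \ref{prop:encode} (2). Together they give $A(P)=A$. Property (3) is Theorem \ref{thm:detector} (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:undecidable}]
Fix a recursively enumerable set $A$ which is not recursive, and let $\mathcal E=\mathcal E_A$. For $n\in\Z$, let $T_n(S)$ be the side by side union of $T_{\mathcal E}(S)$ and $Z^1h^{-n}$. Its number of strands $N$ does not depend on $n$. Fix $D_N$, and set
$$P_n(S)=D_N(T_n(S)).$$
These operators all have the same number of strands and of slots. They differ only in the power of $h$ inserted at two places in a fixed diagram, so $P_n$ is computable from $n$.

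If $n\in A$, then Proposition \ref{prop:encode} (1) gives a pure braid $S$ with $T_n(S)$ trivial, and $P_n(S)$ is ribbon. Conversely, suppose that $P_n(S)$ is topologically slice. Then $\gamma(T_n(S))=\mathrm{Id}$. So the integers $\lk(Z^i)$ solve $\mathcal E$ and $\lk(Z^1)=n$, which shows that $n\in A$. An algorithm as in the statement would therefore decide membership in $A$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:certificate}]
The operator $P_n$ has no smoothly slice knot in its image exactly when $n\notin A$, and $\Z\setminus A$ is not recursively enumerable. This proves the first statement.

If $P_n(S)$ is slice and $S$ has a diagram with $c$ crossings, then $\mathcal E$ has a solution with $n_1=n$ and $|n_i|\leq c$ for all $i$. A computable bound on $c$ would thus reduce membership in $A$ to a finite search, which is impossible.
\end{proof}

\end{document}
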